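\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Optimality Proof for the Iterative Construction of Binary and Ternary AIFV Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yamamoto, Tsuchihashi, and Honda that their iterative algorithm stops and yields an optimal binary (resp.~ternary) almost instantaneous fixed-to-variable length (AIFV) code. The known proofs follow the descent of the average code length along the iteration, need a further argument when the descent stalls, and treat optimality separately. Our proof uses no descent. It rests on one comparison lemma, which consists of two chains of inequalities. Applied to the two extreme codes of a supposed cycle, the lemma gives termination. Applied to the last code, it gives optimality. The initial cost and the resolution of ties are arbitrary, and the second code tree may be transient.
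\end{abstract}

\section{Introduction}\label{sec-1}
For a stationary memoryless source, no fixed-to-variable length code with a single code tree has a shorter average code length than the Huffman code \cite{Huffman}. Shorter lengths become possible if the encoder switches between code trees and the decoder accepts a small delay. This is the principle of the AIFV (almost instantaneous fixed-to-variable length) codes, which were introduced by Yamamoto and Wei \cite{YW} and refined by Yamamoto, Tsuchihashi, and Honda \cite{YTH}. A binary (resp.~ternary) AIFV code has two code trees, and its decoder looks ahead by at most two bits (resp.~one code symbol).

The average code length depends on the two trees in a nonlinear way. The algorithm of \cite{YTH} therefore charges a cost for each use of the second tree, optimizes the two trees separately, and recomputes the cost from the result. The main theorem of that paper \cite[Theorem 2]{YTH} asserts that this iteration ends with an optimal code.

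Iwata and Yamamoto \cite{IY} later replaced the integer programming used for each tree by dynamic programming, and Fujita, Iwata, and Yamamoto \cite{FIY} extended the iteration to finite Markov chains. Golin and Harb \cite{GH} described it geometrically by two families of lines, and Golin and Patupat \cite{GP} developed this description for any number of trees. Hosseini Dolatabadi, Golin, and Zamani \cite{DGZ} gave a termination proof that allows transient trees. The iteration can also be regarded as Howard's policy iteration for an average-cost decision process with two states \cite{Howard}, \cite{Puterman}. All the termination proofs that we know compare each code with its predecessor and show that some quantity descends.

In this paper, we compare instead the two codes that have the largest and the smallest cost in a supposed cycle. One lemma shows that the former is strictly better than the latter and also that the latter is at least as good as the former. Hence there is no cycle. The same lemma shows that the final code is optimal. No result of the papers above is used.

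In Section \ref{sec-2}, we recall the codes and the algorithm, and we give an example. The theorem is proved in Section \ref{sec-3}. Finally, the proof is compared with the earlier ones in Section \ref{sec-4}.

\section{AIFV codes and their iterative construction}\label{sec-2}
\subsection{Binary and ternary AIFV codes}
Let ${\cal X}$ be a finite source alphabet with $|{\cal X}|\geq 2$. As usual, symbols of probability zero are left out, so that $P_X(x)>0$ for all $x\in{\cal X}$. The code alphabet is $\{0,1\}$ or $\{0,1,2\}$, and we name a node of a code tree by its path from the root.

\begin{definition}[AIFV codes \cite{YTH}]\label{def-1}
\begin{itemize}
\item[(A)] A code is a pair $T=(T_0,T_1)$ of finite trees. In each tree the source symbols are placed on distinct nodes, and every leaf carries a symbol.
\item[(B)] In the binary case, an internal node $w$ with a symbol has $w0$ as its only child and $w00$ as its only grandchild, and $w0$ carries no symbol. The root of $T_1$ has both children. The node $0$ of $T_1$ carries no symbol and has $01$ as its only child.
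\item[(C)] In the ternary case, an internal node $w$ with a symbol has $w0$ as its only child. The children of the root of $T_1$ are $1$ and $2$.
\end{itemize}
\end{definition}

The encoder starts in $T_0$ and outputs the path to the current source symbol. It continues in $T_0$ after a leaf and in $T_1$ after an internal node.

Let $L_k$ be the expected depth of a source symbol in $T_k$. Let $q_0$ be the total probability of the symbols on internal nodes of $T_0$, and let $q_1$ be that of the symbols on leaves of $T_1$. Thus $q_k$ is the probability of leaving $T_k$. Since $T_1$ has a leaf,
\begin{align}
q_0\geq 0,\qquad q_1>0. \label{eq-q}
\end{align}
The stationary probabilities of $T_0$ and $T_1$ are in the ratio $q_1:q_0$, and hence the average code length of $T$ is
\begin{align}
L(T)=\frac{q_1L_0+q_0L_1}{q_0+q_1}. \label{eq-L}
\end{align}

From now on, $T_k$ ranges over a fixed nonempty class ${\cal T}_k$ of such trees, $k=0,1$. A code is \emph{optimal} if it minimizes $L$ on ${\cal T}_0\times{\cal T}_1$. The main case is that the classes contain all binary, or all ternary, AIFV code trees. But they may be restricted in any way, for instance by a maximum depth or by conditions on the nodes without symbols, as in \cite{YTH}.

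\subsection{Iterative construction}
With a code $T$ we associate two functions of a real variable $c$ and a number $C(T)$, called the \emph{cost} of $T$:
\begin{align}
f_T(c)=L_0+cq_0,\qquad g_T(c)=L_1-cq_1,\qquad C(T)=\frac{L_1-L_0}{q_0+q_1}. \label{eq-fg}
\end{align}
By \eqref{eq-q}, $f_T$ is nondecreasing and $g_T$ is strictly decreasing. Substitution of $C(T)$ gives
\begin{align}
f_T(C(T))=g_T(C(T))=L(T). \label{eq-cross}
\end{align}
We say that $T$ is \emph{selected at} $c$ if
\begin{align}
f_T(c)\leq f_S(c)\quad\mbox{and}\quad g_T(c)\leq g_S(c)\qquad\mbox{for every code $S$}. \label{eq-sel}
\end{align}
These are two separate minimizations, one over ${\cal T}_0$ and one over ${\cal T}_1$. Both minima are attained, because $0\leq q_k\leq 1$ and only finitely many trees have $L_k$ below a given bound.

\begin{algorithm}[{\cite[Algorithm 1]{YTH}}]\label{alg-1}
Take any real number $C^{(0)}$, and do the following for $m=1,2,\dots$.
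\begin{enumerate}
\item[(a)] Find a code $T^{(m)}$ selected at $C^{(m-1)}$.
\item[(b)] Put $C^{(m)}=C(T^{(m)})$.
\item[(c)] If $C^{(m)}=C^{(m-1)}$, output $T^{(m)}$ and stop.
\end{enumerate}
\end{algorithm}

In \cite{YTH}, step (a) is carried out by one 0-1 integer program for each tree. The objective function is the expected codeword length with $c=C^{(m-1)}$ added for every symbol on an internal node. It equals $f_T(c)$ for $T_0$ and $g_T(c)+c$ for $T_1$, so its minimization is \eqref{eq-sel}. As in the proof in \cite{YTH} and in the formulation in \cite{GH}, all that is asked of the solver is to return minimizing trees. Ties may be resolved arbitrarily, and differently in different iterations.

\subsection{An example}\label{sec-ex}
The following example, which is not needed for the proof, shows that the cost may move while the average code length stands still. Consider binary codes for the probabilities $0.5$, $0.3$, $0.2$. A node with one child that Definition \ref{def-1} does not require can be contracted, which reduces $L_k$ and preserves $q_k$. The remaining trees have the following codeword lengths, where a star marks an internal node:
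\begin{align*}
T_0:&\quad (1,2,2),\ \ (1^*,1,3),\ \ (0^*,3,3),\ \ (0^*,2^*,4),\\
T_1:&\quad (2,2,2),\ \ (1,3,3),\ \ (1^*,2,3),\ \ (1,2^*,4).
\end{align*}
Trying all placements of the three symbols, we obtain for $c\geq0$
\begin{align*}
\min_T f_T(c)=\min\{1.5,\ 1.4+0.3c\},\qquad \min_T g_T(c)=\min\{2-c,\ 1.7-0.5c\}.
\end{align*}
Table \ref{tab-1} shows the run from $C^{(0)}=1$. In every iteration $T_0$ is the Huffman tree, so that $q_0=0$ and $T_1$ is transient.

\begin{table}[h]
\centering
\caption{A run of Algorithm \ref{alg-1} with constant average code length.}\label{tab-1}
\begin{tabular}{c|ccccc}
$m$ & $C^{(m-1)}$ & $f_{T^{(m)}}(c)$ & $g_{T^{(m)}}(c)$ & $C^{(m)}$ & $L(T^{(m)})$\\ \hline
1 & 1 & 1.5 & $2-c$ & 0.5 & 1.5\\
2 & 0.5 & 1.5 & $1.7-0.5c$ & 0.4 & 1.5\\
3 & 0.4 & 1.5 & $1.7-0.5c$ & 0.4 & 1.5
\end{tabular}
\end{table}

\section{Termination and global optimality}\label{sec-3}

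\begin{lemma}\label{lem-1}
Let $T$ be selected at $c$, and let $S$ be any code such that $c$ lies between $C(T)$ and $C(S)$, endpoints included. Then $L(T)\leq L(S)$, and the inequality is strict if $C(T)>C(S)$.
\end{lemma}

{\em Proof:}
We use \eqref{eq-cross}, \eqref{eq-sel}, and the monotonicity of $f$ and $g$. If $C(T)\leq c\leq C(S)$, then
\begin{align}
L(T)=f_T(C(T))\leq f_T(c)\leq f_S(c)\leq f_S(C(S))=L(S). \label{eq-f}
\end{align}
If $C(T)\geq c\geq C(S)$, then
\begin{align}
L(T)=g_T(C(T))\leq g_T(c)\leq g_S(c)\leq g_S(C(S))=L(S). \label{eq-g}
\end{align}
When $C(T)>C(S)$, the first or the third inequality in \eqref{eq-g} is strict. \hfill Q.E.D.

\vspace{0.2cm}
\begin{theorem}[{\cite[Theorem 2]{YTH}}]\label{thm-1}
In both the binary and the ternary case, and for every initial cost, Algorithm \ref{alg-1} stops after finitely many iterations and outputs an optimal AIFV code.
\end{theorem}

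{\em Proof:}
Only finitely many costs can occur, since $q_k$ has at most $2^{|{\cal X}|}$ values and a selected tree has the least $L_k$ among the trees in ${\cal T}_k$ with the same $q_k$.

Suppose that the algorithm never stops. Then $C^{(i)}=C^{(j)}$ for some $i<j$. Among $T^{(i+1)},\dots,T^{(j)}$, let $T$ have the largest cost and $S$ the smallest. The interval $[C(S),C(T)]$ contains all of $C^{(i)},\dots,C^{(j)}$. Hence each of $T$ and $S$ was selected at a point of this interval, and $C(T)>C(S)$ because $C^{(i+1)}\neq C^{(i)}$. Lemma \ref{lem-1} gives $L(T)<L(S)$ and, with $T$ and $S$ exchanged, $L(S)\leq L(T)$. This is a contradiction.

Thus the algorithm stops, and its output $T$ is selected at $c=C(T)$. This $c$ lies between $C(T)$ and $C(S)$ for every code $S$. Hence $L(T)\leq L(S)$ by Lemma \ref{lem-1}. \hfill Q.E.D.

\vspace{0.2cm}
\begin{remark}
By the strict part of Lemma \ref{lem-1}, the final cost is the smallest cost of an optimal code. It therefore depends neither on $C^{(0)}$ nor on the resolution of ties. This recovers, for two trees, the uniqueness of the fixed point shown in \cite{GH}, \cite{DGZ}.
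\end{remark}

\begin{remark}
Parts (B) and (C) of Definition \ref{def-1} play no role in the proof. Hence it applies without change to the $K$-ary AIFV codes with two code trees considered in \cite[Remarks 1 and 3]{YTH}.
\end{remark}

\section{Comparison with earlier proofs}\label{sec-4}
The relations \eqref{eq-cross} and \eqref{eq-sel} appear in \cite{YTH}, and their reading as statements about crossing lines is due to \cite{GH}. The proof in \cite{YTH} has four chains of inequalities. Two of them show that $L(T^{(m)})$ descends, and two more compare the output with a supposedly better code. They correspond to the endpoint cases $c=C(S)$ and $c=C(T)$ of \eqref{eq-f} and \eqref{eq-g}, which are modeled on them. The descent is claimed there to be strict whenever the cost changes. This can fail when $q_0=0$, as it does at $m=2$ in Table \ref{tab-1}, so that proof needs an additional step.

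The closest complete proof is \cite[Theorem 1]{DGZ}, which holds for any number of trees. Even when it is specialized to two trees, it has the following stages.
\begin{enumerate}
\item The average code length never increases.
\item In an iteration that leaves the average code length unchanged, the cost does not increase.
\item By finiteness the average code length becomes constant, and by finiteness again so does the cost.
\item A fixed point is optimal. This is taken from \cite{GP}, where $L(S)$ is written as a stationary average of $f_S(c)$ and $g_S(c)$ to obtain a lower bound for all codes.
\end{enumerate}
The usual analysis of policy iteration \cite{Puterman} has the same two levels, first the gain and then the relative values.

What is new here is to let $c$ lie anywhere between the two costs, and to apply the resulting lemma to the two extremes of a cycle. Allowing an interior point does not lengthen the chains, but it lets us compare codes that are not consecutive, and compare them in both directions. Stages 1)--3) are thereby replaced by one choice of a largest and a smallest cost, and stage 4) becomes an endpoint case of the same lemma. We never show that the iteration improves the code, and neither a stalled iteration nor a transient tree needs separate treatment.

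\section{Conclusion}\label{sec-5}
In this paper, we derived both the termination and the optimality of the iterative construction of binary and ternary AIFV codes from a single comparison lemma. The proof gives only an exponential bound on the number of iterations, and it uses the fact that the costs lie on a line. For three or more code trees the cost is a vector, and we leave open whether a similar choice of extreme codes can replace the descent argument of \cite{DGZ} in that setting.

\end{document}
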